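\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\title{Conic Pencils and Birational Maps of Del Pezzo Fibrations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Elementary transformations turn a $\PP^1$-bundle over a curve into many others
with the same generic fiber. This freedom disappears once three sections are
required to stay disjoint, because three points fix a coordinate on $\PP^1$.
For del Pezzo fibrations of degree $d\leq 4$ with nonsingular fibers, J.~Park
\cite{Pa} proved that there is no such freedom to begin with. Can this be
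explained in the same way? We show that it can. A del Pezzo surface of low
degree has pencils of conics with at least three reducible members, and these
members play the part of the three sections.

Throughout, $\OO$ is a discrete valuation ring with uniformizer $t$, fraction
field $K$ and residue field $k$, and $T=\Spec\OO$. By a model of a projective
$K$-variety $V$ we mean a flat projective $T$-scheme $X$ with an identification
of its generic fiber with $V$. We call $X$ a del Pezzo fibration of degree $d$
if $V$ is a nonsingular del Pezzo surface of degree $d$ and $-K_X$ is ample
over $T$. Ampleness is not spelled out in the definition in \cite{Pa}, but it
is assumed in the proof there, and the theorem is false without it
(Example~\ref{ample}).

Park's proof, for $k$ of characteristic zero, uses $1$-complements, inversion
of adjunction, and a list of the singular anticanonical curves in each degree.
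More general criteria were later given in terms of global log canonical
thresholds (\cite{Ch}) and of K-stability (\cite[Theorem~1.1]{BX}). To apply
them one must first estimate the thresholds or prove K-stability. Benoist
\cite[\S1.1]{Be} points out that the statement for $d\leq 5$ follows from the
geometric invariant theory in \cite{Is}, and his own theorem on complete
intersections covers $d=3,4$ in every characteristic.

The closest earlier work is that of Scholl. He shows that a smooth family of
del Pezzo surfaces of degree at most $7$ over a principal ideal domain, with
constant scheme of lines, is a blow-up of the plane along sections
(\cite[Proposition~3.7]{Sc}, see also \cite[Lemma~2.1]{Ja}). One can deduce the
theorem from this by using four of the sections as a projective frame, as in
the classical moduli theory of marked del Pezzo surfaces (\cite[\S1]{CGL}). So
although the following statement is wider than Park's, our contribution is its
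proof.

\begin{Mthm}
Let $V$ be a nonsingular del Pezzo surface of degree $d\leq 5$ over $K$, and
let $X$ and $Y$ be del Pezzo fibrations over $T$ with generic fiber $V$ and
nonsingular scheme-theoretic special fibers. Then the birational map
$X\dashrightarrow Y$ given by the identity of $V$ is an isomorphism. The
characteristics of $K$ and $k$ are arbitrary.
\end{Mthm}

The proof has three steps. Disjoint lines on $V$ have disjoint closures in $X$.
Hence a pencil of conics with reducible members over $0,1,\infty$ extends to
$X$. A few such pencils map $X$ finitely to a product of projective lines, so
$X$ is a normalization defined by $V$ alone. The argument is the same in all
degrees, and it uses no singularities of pairs and no stability. Unlike the
route through \cite{Sc}, it does not contract curves in a family or identify a
family with $\PP^2_T$, and nothing is lifted from the special fiber.

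Two ingredients are borrowed. The pencils we use, and the resulting maps to
products of lines, are classical; see \cite[\S3]{BC}. Normalizing coordinates
by triples of points in order to map a whole family to a product of lines is
familiar from stable pointed rational curves; see \cite{GHP}.

We end with conventions. Varieties are geometrically integral, and nonsingular
means smooth over the ground field, which is the same as regular in
characteristic zero. The special fiber of a model $X$ is written $S_X$. If $V$
and $S_X$ are nonsingular, then $X$ is smooth over $T$, hence regular, and $X$
is integral with function field $K(V)$. By Zariski's connectedness theorem,
$S_X=\operatorname{div}(t)$ is then a prime divisor. It is the only prime
divisor on $X$ that misses $V$. Apart from basic scheme theory, we use two
classical facts.
\begin{itemize}
\item[(A)] Over an algebraically closed field, a nonsingular del Pezzo surface
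of degree $d\leq 7$ is the blow-up of $\PP^2$ at $9-d$ distinct points, no
three of which are collinear (\cite{De}).
\item[(B)] Two line bundles on a model $X$ of a surface $V$ have the same
intersection number on $V$ as on $S_X$. This follows from the constancy of
Euler characteristics in flat projective families.
\end{itemize}

\section{Properties of certain pencils.}

In this section $V$ is any nonsingular projective variety over $K$, and $X$ is
a model of $V$ with nonsingular special fiber. A pencil on $V$ will mean a
surjective morphism $f:V\to\PP^1_K$, which we also view as an element of
$K(V)$. Let $D_c$ be the closure in $X$ of the divisor $f^*(c)$, taken with its
multiplicities. We consider the following condition on $f$ and $X$.
\begin{itemize}
\item (Three fiber condition)\\
The divisors $D_0$, $D_1$ and $D_\infty$ are pairwise disjoint.
\end{itemize}

\begin{Lem}\label{extend}
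If the Three fiber condition holds, then $f$ extends to a morphism
$X\to\PP^1_T$.
\end{Lem}

\begin{proof}
On $X$ we have
\[\operatorname{div}(f)=D_0-D_\infty+aS_X\]
for some integer $a$. Replacing $f$ by $1/f$ if necessary, we may assume
$a\geq 0$. Then $f$ is regular on $X\setminus D_\infty$, which contains $D_1$.
It takes the value $1$ at every point of $D_1$, since it does so on the dense
subset $D_1\cap V$. By properness $D_1$ meets $S_X$, so $f$ does not vanish
along $S_X$. Thus $a=0$. Now $f$ is regular on $X\setminus D_\infty$ and $1/f$
is regular on $X\setminus D_0$, and these two open sets cover $X$.
\end{proof}

Our second condition concerns several pencils $f_0,\dots,f_r$, with fiber
classes $F_0,\dots,F_r$. It does not involve a model.
\begin{itemize}
\item (Spanning condition)\\
We have $-mK_V\sim\sum a_iF_i$ for some integer $m>0$ and some integers $a_i$
of any sign.
\end{itemize}

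\begin{Thm}\label{criterion}
Let $X$ and $Y$ be models of $V$ with nonsingular special fibers and with
$-K_X$ and $-K_Y$ ample over $T$. Suppose that the pencils $f_0,\dots,f_r$
satisfy the Spanning condition, and that each satisfies the Three fiber
condition on both $X$ and $Y$. Then the identity of $V$ extends to an
isomorphism $X\to Y$.
\end{Thm}

\begin{proof}
Let $P$ be the product over $T$ of $r+1$ copies of $\PP^1_T$. By
Lemma~\ref{extend}, the map $(f_0,\dots,f_r)$ extends to a proper morphism
$g:X\to P$. The line bundles $\OO_X(-mK_X)$ and $g^*\OO_P(a_0,\dots,a_r)$ agree
on $V$. They therefore differ by a multiple of the principal divisor $S_X$, so
they are isomorphic. Thus an ample line bundle is trivial on every fiber of
$g$. Hence these fibers are finite, and $g$ is a finite morphism.

As $X$ is normal, it follows that $X$ is the normalization of $P$ in $K(V)$.
Explicitly, if $\Spec A\subset P$ is an affine open set meeting $g(V)$, then
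its preimage in $X$ is the spectrum of the integral closure of $A$ in $K(V)$.
This description depends only on $f_0,\dots,f_r$, and it holds equally for $Y$.
\end{proof}

\section{Lines and conics on nonsingular del Pezzo surfaces.}

Now $V$ is a nonsingular del Pezzo surface over $K$. A line on $V$ is an
integral curve $C$ with $C^2=K_V\cdot C=-1$.

\begin{Lem}\label{lines}
Let $X$ be a del Pezzo fibration with generic fiber $V$ and nonsingular special
fiber $S$. Then disjoint lines $C$ and $C'$ on $V$ have disjoint closures in
$X$.
\end{Lem}

\begin{proof}
Since $X$ is regular, the closures are Cartier divisors. They cut out effective
divisors $Z$ and $Z'$ on $S$, and (B) gives
\[-K_S\cdot Z=-K_S\cdot Z'=1,\qquad Z^2=-1,\qquad Z\cdot Z'=0.\]
The ample divisor $-K_S$ has positive integer degree on every curve, so $Z$ and
$Z'$ are prime divisors. They are distinct because $Z^2\neq Z\cdot Z'$.
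Distinct prime divisors with intersection number zero are disjoint.
\end{proof}

\begin{Prop}\label{conics}
Suppose that $V$ is the blow-up of $\PP^2_K$ at $r\geq 4$ distinct $K$-rational
points $p_1,\dots,p_r$, no three collinear. Then $V$ has pencils
$f_0,\dots,f_r$ which satisfy the Spanning condition and whose fibers over $0$,
$1$ and $\infty$ are sums of lines.
\end{Prop}

\begin{proof}
Let $H$ be the pull-back of the hyperplane class, $E_i$ the exceptional curve
over $p_i$, and $L_{ij}\sim H-E_i-E_j$ the proper transform of the line joining
$p_i$ and $p_j$. Since $-K_V\sim 3H-\sum E_i$, all the $E_i$ and $L_{ij}$ are
lines on $V$.

For $1\leq i\leq r$, projection from $p_i$ gives a pencil $f_i$ with
$F_i=H-E_i$. Among its fibers are the $r-1\geq 3$ divisors
\[L_{ij}+E_j\qquad(j\neq i).\]
The conics through $p_1,\dots,p_4$ have these four reduced points as base
scheme, so they give a pencil $f_0$ with $F_0=2H-E_1-\dots-E_4$. Among its
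fibers are
\[L_{12}+L_{34},\qquad L_{13}+L_{24},\qquad L_{14}+L_{23}.\]
All the displayed fibers lie over $K$-rational points. For each pencil, choose
the coordinate on $\PP^1_K$ so that three of them lie over $0,1,\infty$.
Finally, the Spanning condition holds with $m=2$, because
\[-K_V\sim F_1+\dots+F_r-(r-3)H,\qquad 2H\sim F_1+F_2+F_3+F_4-F_0.\qedhere\]
\end{proof}

\section{Proof of main theorem.}

\begin{proof}[Proof of main theorem]
We are free to replace $K$ by a finite extension $K'$. Indeed, extend the
valuation to $K'$. Its valuation ring $\OO'$ is discrete and faithfully flat
over $\OO$, and the hypotheses are preserved by base change to $\OO'$. Let
$\Gamma\subset X\times_TY$ be the scheme-theoretic closure of the diagonal of
$V$. We must show that both projections from $\Gamma$ are isomorphisms. The
formation of $\Gamma$ commutes with flat base change, and being an isomorphism
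can be checked after the faithfully flat base change to $\OO'$
(\cite[2.7.1]{EGA}).

By (A), we may therefore assume that $V$ is as in Proposition~\ref{conics},
with $r=9-d\geq 4$. Take the pencils given there. Lines in different fibers of
one pencil are disjoint, so by Lemma~\ref{lines} each pencil satisfies the
Three fiber condition on $X$ and on $Y$. Theorem~\ref{criterion} completes the
proof.
\end{proof}

\begin{Cor}\label{aut}
If $X$ is a del Pezzo fibration of degree $d\leq 5$ with nonsingular special
fiber, then every $K$-automorphism of its generic fiber extends to an
automorphism of $X$.
\end{Cor}

\begin{proof}
Take for $Y$ the scheme $X$, with the identification of its generic fiber
changed by the given automorphism.
\end{proof}

\section{Examples.}

The following examples show that the hypotheses on the degree, on ampleness and
on the special fiber are all needed. We take $\OO=\mathbb{C}[[t]]$.

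\begin{Ex}
For $6\leq d\leq 9$, let $X$ be the blow-up of $\PP^2_T$ along $9-d$ of the
three coordinate sections. The map $[x:y:z]\mapsto[tx:y:z]$ induces an
automorphism of the generic fiber. It does not extend to an automorphism of
$X$, since it changes the order of $x/z$ along $S_X$. So Corollary~\ref{aut}
and the main theorem fail in these degrees. For $d=6$ the pencil $x/z$ has
reducible fibers only over $0$ and $\infty$, and these do not distinguish it
from $tx/z$.
\end{Ex}

\begin{Ex}\label{ample}
Let $1\leq d\leq 5$. Choose $r=9-d$ general points
$(a_i,b_i)\in\mathbb{C}^2\subset\PP^2$. Let $X$ and $Y$ be the blow-ups of
$\PP^2_T$ along the sections $(a_i,b_i)$ and $(a_i,tb_i)$, respectively. Both
are smooth and projective over $T$, and $(x,y)\mapsto(x,ty)$ identifies their
generic fibers. Here $S_X$ is a del Pezzo surface, while $S_Y$ is a blow-up at
$r$ collinear points and contains a curve of anticanonical degree $3-r<0$.
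Hence $X\not\cong Y$.
\end{Ex}

\begin{Ex}
We take the cubic fibrations of \cite[Example~5.2]{Pa}, which go back to
\cite{Co} and \cite{Ko}:
\[X:\ x^3+y^3+z^2w+w^3=0,\qquad Y:\ x^3+y^3+z^2w+t^6w^3=0.\]
The map $[x:y:z:w]\mapsto[t^2x:t^2y:t^3z:w]$ identifies their generic fibers,
but $S_X$ is nonsingular and $S_Y$ is singular at $p=[0:0:0:1]$. The step of
our proof that fails is Lemma~\ref{lines}. If $\zeta$ is a primitive cube root
of unity, then the lines
\[x+y=z-\sqrt{-1}\,t^3w=0\qquad\text{and}\qquad x+\zeta y=z+\sqrt{-1}\,t^3w=0\]
are disjoint on the generic fiber of $Y$, and their closures meet at $p$.
\end{Ex}

\end{document}
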